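\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}

\title[Supercritical general branching processes]{Stable fluctuation for supercritical general branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A supercritical Crump--Mode--Jagers process counted with a random characteristic grows like $e^{\alpha t}$ times a martingale limit $W$. Under second moment conditions, its fluctuation around a random drift is known to be mixed Gaussian. Iksanov, Kolesko and Meiners asked for a version with a stable limit, and for a version with two-sided displacements. We give both in one theorem, for finitely many types and a lattice or absolutely continuous intensity. If the life of an individual is in a domain of attraction of index $\gamma\in(1,2]$, then the fluctuation is $W^{1/\gamma}$ times an independent $\gamma$-stable variable, and the critical line for the characteristic roots is $\Re z=\alpha/\gamma$. On this line we find a second transition, which does not occur in the Gaussian case.
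\end{abstract}

\section{Introduction}

The general branching process of Crump, Mode and Jagers describes a population whose members reproduce at arbitrary ages. We use the following version, with types $1,\dots,d$ and time set $\G=\R$ or $\Z$.
\begin{itemize}
\item An individual of type $i$ carries point processes $\xi^{i1},\dots,\xi^{id}$ on $\G$ and a jointly measurable random function $\varphi^i:\G\to\R$, its \emph{characteristic}. These may depend on each other in any way.
\item If it is born at time $S$, then its children of type $j$ are born at the points of $S+\xi^{ij}$.
\end{itemize}
There is one ancestor, of type $i_0$ and born at $0$, and different individuals use independent copies of these data. The $\xi^{ij}$ may have negative points, in which case $S$ is read as a position in a branching random walk. Write $S(u)$, $\tau(u)$, $|u|$ and $\varphi_u$ for the birth time, type, generation and characteristic of an individual $u$. We study
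\[ Z_t:=\sum_u\varphi_u(t-S(u)),\qquad t\in\G. \]
For example, $\varphi=1_{[0,\infty)}$ counts the births up to time $t$.

Let us recall what is known. Let $\mu$ be the matrix of intensity measures $\mu^{ij}=E[\xi^{ij}]$, and put $\cL\mu(z):=\int e^{-zx}\mu(dx)$. The growth rate is the number $\alpha>0$ for which $\cL\mu(\alpha)$ has Perron root $1$. Nerman \cite{Nerman} proved, for $d=1$, that $e^{-\alpha t}Z_t$ converges to a constant multiple of a martingale limit $W$. The next terms come from the other roots of $\det(I-\cL\mu(z))=0$. Under second moment conditions, each root with real part above $\alpha/2$ contributes a random oscillating term, and what remains is mixed Gaussian. This was shown by Janson \cite{Janson} in the lattice case, by Iksanov, Kolesko and Meiners \cite{IKM} in a framework that includes non-lattice processes, and by Kolesko, Ko{\l}odziejska and Meiners \cite{KKM} for several types.

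Two of the open problems in the last section of \cite{IKM} are to prove a version of the limit theorem with a stable limit, and to allow two-sided displacements. The first is the case of very uneven reproduction, such as an offspring number with infinite variance. Stable fluctuations are known for Galton--Watson processes (Heyde \cite{Heyde}), for Biggins' martingales \cite{IKMstable}, and for branching and super Ornstein--Uhlenbeck processes \cite{MM,RSSZ}, where the analogue of the threshold $\alpha/\gamma$ already appears. These works use a Markov property in the time parameter, which $Z_t$ does not have.

We answer both questions by following the idea of Kubota and Takei \cite{KT}. For the superdiffusive elephant random walk, they treat the term carrying the martingale limit as a \emph{random drift}. The deviation from this drift is the tail of a convergent martingale, and so obeys a limit theorem of its own. Here too, subtracting the drift leaves a martingale series, which runs over all individuals, including those born after $t$. We write this series with a centered characteristic, as in \cite{Janson,IKM}. Since variances are not available, we work with conditional characteristic functions. They are summed by a law of large numbers which is uniform over bounded measurable functions (Lemma \ref{lem:lln}).

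Section \ref{sec:results} states the results, of which Theorem \ref{thm:main} is the main one. It is proved in Section \ref{sec:limit}. In Section \ref{sec:heavy} we verify its hypotheses for heavy-tailed offspring numbers and show that the limit is then nondegenerate. The appendix contains the tools from calculus and martingale theory.

\section{Results}\label{sec:results}

An integral with respect to $ds$ is a sum when $\G=\Z$. For a function $f$ we put $\cL f(z):=\int_\G e^{-zs}f(s)\,ds$. Convolutions follow the rules of matrix multiplication, so that $(\xi*f)^i(s)=\sum_j\int f^j(s-x)\,\xi^{ij}(dx)$.

Fix $\gamma\in(1,2]$ and a continuous, strictly decreasing function
\[ \nu(x)=x^{-\gamma}L(x)>0,\qquad x>0, \]
where $L$ is slowly varying at infinity and $\nu(x)=\nu(1)/x$ for $x\le1$. Every regularly varying function of index $-\gamma$ is asymptotic to such a $\nu$. Let $\Phi(y):=y^2$ for $|y|\le1$ and $\Phi(y):=2|y|-1$ otherwise. For a real random variable $Y$, set
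\[ \|Y\|:=\inf\{a>0: E[\Phi(Y/(ax))]\le\nu(x)\text{ for all }x>0\}. \]
If $\gamma<2$, Karamata's theorem shows that $\|Y\|<\infty$ is equivalent to $P(|Y|>x)=O(\nu(x))$. If $\nu(x)=x^{-2}$ for $x\ge1$, then $\|\cdot\|$ is equivalent to the $L^2$ norm.

Let $\alpha>0$, $\alpha_*:=\alpha/\gamma$ and $\vartheta_1<\alpha_*<\alpha<\vartheta_2$. Put
\[ R^i:=\sum_j\int(e^{-\vartheta_1x}+e^{-\vartheta_2x})\,\xi^{ij}(dx),\qquad v(s):=\min(e^{\vartheta_1s},e^{\vartheta_2s}). \]
A \emph{root} is a solution of $\det(I-\cL\mu(z))=0$ with $\vartheta_1<\Re z\le\alpha$, taken modulo $2\pi\ii$ if $\G=\Z$. Our assumptions are as follows.
\begin{itemize}
\item[(A1)] $\|R^i\|<\infty$ and $\|\varphi^i(s)\|\le Cv(s)$ for all $i$ and $s$.
\item[(A2)] Either $\G=\Z$, or every $\mu^{ij}$ is absolutely continuous. The matrix $\cL\mu(\alpha)$ is irreducible, with Perron root $1$ and positive left and right eigenvectors $l$ and $r$, and $\beta:=-l^{\top}(\cL\mu)'(\alpha)\,r>0$. The only root with real part $\alpha$ is $\alpha$ (this is automatic if $\G=\R$).
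\item[(A3)] Let $\cY^i$ be the space of centered versions of the variables
\[ \sum_{n=1}^{n_0}a_n\varphi^i(s_n)+\sum_j\int f_j\,d\xi^{ij}, \]
where $a_n\in\R$ and the $f_j$ are real Borel functions with $|f_j(x)|\le C(e^{-\vartheta_1x}+e^{-\vartheta_2x})$. For each $i$ and $Y\in\cY^i$,
\[ \Psi_x(Y):=\frac{1-E[e^{\ii Y/x}]}{\nu(x)} \]
has a limit $\Psi(Y)$ as $x\to\infty$.
\end{itemize}
Condition (A3) is the usual domain of attraction condition. It says that the sum of $n$ independent copies of $Y$, divided by $\nu^{-1}(1/n)$, converges in law. The limit is centered and $\gamma$-stable, possibly zero, with characteristic function $e^{-\Psi(\theta Y)}$. Moreover, $\Psi(\theta Y)=\theta^\gamma\Psi(Y)$ for $\theta>0$.

Let $\bar\varphi:=E[\varphi]$, $U:=\sum_{n\ge0}\mu^{*n}$ and $m:=U*\bar\varphi$. Only finitely many roots satisfy $\Re z\ge\alpha_*$ (Lemma \ref{lem:green}). For each root $\lambda$,
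\[ p_\lambda(t):=\Res_{z=\lambda}e^{zt}(I-\cL\mu(z))^{-1}\cL\bar\varphi(z) \]
is $e^{\lambda t}$ times a vector of polynomials in $t$. Let $p_*:=\sum_{\Re\lambda=\alpha_*}p_\lambda$. If $p_*\ne0$, there are a unique $k\ge1$ and a unique nonzero vector $T$ of real trigonometric polynomials such that
\[ p_*(s)=e^{\alpha_*s}\{s^{k-1}T(s)+\text{terms of lower degree in }s\}. \]
We then put $w_k(s):=(1+|s|)^{k-1}e^{\alpha_*s}$. We consider three cases.
\begin{itemize}
\item[(i)] $p_*=0$. This holds, for instance, if no root has real part $\alpha_*$.
\item[(ii)] $p_*\neq0$ and $\int_1^\infty L(x)\,dx/x=\infty$.
\item[(iii)] $p_*\neq0$ and $\int_1^\infty(\log x)^{\gamma(k-1)}L(x)\,dx/x<\infty$.
\end{itemize}
These cases are exhaustive when the roots on the critical line are simple, and also when $\gamma=2$ or $L$ is bounded away from $0$ at infinity. Let $\Lambda$ be the set of roots with $\Re\lambda>\alpha_*$ in cases (i) and (ii), and with $\Re\lambda\ge\alpha_*$ in case (iii). Define
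\[ p:=\sum_{\lambda\in\Lambda}p_\lambda,\qquad g:=m-p,\qquad \chi:=\varphi+\xi*g-g. \]
The first theorem constructs the random drift.

\begin{theorem}\label{thm:drift}
Assume (A1), (A2) and one of (i)--(iii). For every $t\in\G$, the limits
\[ W:=\lim_{n\to\infty}\sum_{|u|=n}r_{\tau(u)}e^{-\alpha S(u)},\qquad H(t):=\lim_{n\to\infty}\sum_{|u|=n}p^{\tau(u)}(t-S(u)) \]
exist a.s. and in $L^1$. Moreover, $H(t)=\sum_{\lambda\in\Lambda}e^{\lambda t}Q_\lambda(t)$, where the $Q_\lambda$ are random polynomials and $Q_\alpha=\beta^{-1}\,l^{\top}\cL\bar\varphi(\alpha)\,W$.
\end{theorem}

\subsection{Stable fluctuation around the random drift}

In case (i), define $b_t$ by $e^{\alpha t}\nu(b_t)=1$, and let
\begin{equation}\label{eq:A1}
A:=\frac1\beta\sum_il_i\int_\G\Psi(\chi^i(s))\,e^{-\alpha s}\,ds.
\end{equation}
In cases (ii) and (iii), let $I_t:=[0,t]$ and $I_t:=(-\infty,0]$ respectively, and define $b_t$ by
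\begin{equation}\label{eq:bt}
\int_{I_t}e^{\alpha(t-s)}\,\nu\bigl(b_t/w_k(s)\bigr)\,ds=1.
\end{equation}
With the sign $+$ in case (ii) and $(-1)^k$ in case (iii), put
\begin{gather}
Y^i(s):=\pm\sum_j\int e^{-\alpha_*x}\,T^j(s-x)\,(\xi^{ij}-\mu^{ij})(dx),\notag\\
A:=\lim_{n\to\infty}\frac1{\beta n}\int_0^n\sum_il_i\Psi(Y^i(s))\,ds.\label{eq:A2}
\end{gather}

\begin{theorem}\label{thm:main}
Assume (A1)--(A3) and one of (i)--(iii). Then $b_t$ and $A$ are well defined, and for every $\theta>0$ and every bounded random variable $V$,
\[ \lim_{t\to\infty}E\left[V\exp\left(\ii\theta\,\frac{Z_t-H(t)}{b_t}\right)\right]=E\bigl[Ve^{-\theta^\gamma AW}\bigr]. \]
In particular,
\[ \frac{Z_t-H(t)}{b_t}\stackrel{\mathrm d}{\to}W^{1/\gamma}\mathcal S, \]
where $\mathcal S$ is independent of $W$ and is centered $\gamma$-stable with $E[e^{\ii\mathcal S}]=e^{-A}$. It is nondegenerate if and only if $\Re A>0$.
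\end{theorem}

If $L(x)\to1$, then $b_t\sim e^{\alpha t/\gamma}$ in case (i), and $b_t$ is of order $t^{k-1+1/\gamma}e^{\alpha t/\gamma}$ in case (ii). In case (ii) the fluctuation comes from individuals born long before $t$. In case (iii) the critical roots join the drift, and the fluctuation comes from individuals born long \emph{after} $t$. Case (iii) cannot occur for $\gamma=2$, since (A1) then forces $\liminf_{x\to\infty}L(x)>0$.

With finite variances, (A3) holds automatically for $\nu(x)=x^{-2}$ $(x\ge1)$, and $\Psi(Y)=E[Y^2]/2$. This gives the central limit theorem for two-sided displacements.

\begin{corollary}
Let $\gamma=2$. Assume (A2), $E[(R^i)^2]<\infty$ and $E[\varphi^i(s)^2]\le Cv(s)^2$. Then $(Z_t-H(t))/b_t\stackrel{\mathrm d}{\to}\sqrt{2AW}\,\mathcal N$, where $\mathcal N$ is standard normal and independent of $W$. Here $b_t^2=e^{\alpha t}$ if $p_*=0$, and $b_t^2\sim t^{2k-1}e^{\alpha t}/(2k-1)$ otherwise.
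\end{corollary}

\begin{remark}
Theorem \ref{thm:main} also covers Gaussian limits with infinite variance. In case (i), applying it to $\sum_n a_n\varphi(\cdot+s_n)$ gives joint convergence at the times $t+s_n$. We do not treat $\gamma\le1$, non-lattice intensities with a singular part, or a multiple critical root for which both (ii) and (iii) fail. For finite variance and nonnegative displacements, \cite{IKM} needs weaker moment conditions than (A1).
\end{remark}

\subsection{Branching processes with heavy-tailed offspring numbers}

Let $d=1$, $l=r=1$ and $\xi=\sum_{n=1}^N\delta_{X_n}$. We suppose that, given a random probability measure $\Theta$, the $X_n$ are i.i.d. with law $\Theta$, and that $N$ is independent of $(\Theta,(X_n))$. This includes Galton--Watson processes, Bellman--Harris processes ($\Theta$ is a random point mass) and i.i.d. displacements ($\Theta$ is deterministic). For real $y$, write $(-\ii y)^\gamma:=|y|^\gamma e^{-\ii\pi\gamma\operatorname{sgn}(y)/2}$.

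\begin{theorem}\label{thm:heavy}
Suppose that $P(N>x)\sim\nu(x)$ with $1<\gamma<2$. Assume (A2), $E[e^{-2\vartheta_1X_1}+e^{-2\vartheta_2X_1}]<\infty$ and $E[\varphi(s)^2]\le Cv(s)^2$. Then (A1) and (A3) hold. If $\bar\varphi$ is not a.e. zero, then $\mathcal S$ is nondegenerate in each of the cases (i)--(iii). In case (i),
\[ A=\frac{\Gamma(1-\gamma)}{\beta}\int_\G E\bigl[\bigl(-\ii\,(\Theta*g)(s)\bigr)^\gamma\bigr]e^{-\alpha s}\,ds. \]
\end{theorem}

All three cases occur. Count the births in a Bellman--Harris process with Gamma$(7,1)$ lifetimes, so that $\cL\mu(z)=E[N](1+z)^{-7}$. For large $E[N]$ there are two simple roots $\lambda,\bar\lambda$ with $\gamma_c:=\alpha/\Re\lambda\in(1,2)$. Their oscillation is part of the drift if $\gamma>\gamma_c$, and is hidden by the stable noise if $\gamma<\gamma_c$. At $\gamma=\gamma_c$ we are in case (ii) if $E[N^\gamma]=\infty$, and in case (iii) otherwise.

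\section{Limit theorems}\label{sec:limit}

We assume (A1) and (A2) throughout, and $C$ denotes constants which may change from line to line. Attach i.i.d. lives to all Ulam--Harris labels, and list the labels as $u_1,u_2,\dots$ so that parents precede their children. Let $\cF_n$ be generated by the lives of $u_1,\dots,u_n$. The existence, type and birth time of $u_n$ are $\cF_{n-1}$-measurable, and its life is independent of $\cF_{n-1}$. Labels which are never born contribute zero to all sums. For nonnegative $f$,
\[ E\Bigl[\sum_{|u|=n}f^{\tau(u)}(t-S(u))\Bigr]=(\mu^{*n}*f)^{i_0}(t). \]

\begin{lemma}\label{lem:norm}
The functional $\|\cdot\|$ is a norm, and it is monotone in $|Y|$. Moreover:
\begin{itemize}
\item[(a)] $E|Y|\le C\|Y\|$, $\|E[Y]\|\le\|Y\|$, and $E[\Phi(Y)]\le C_q\|Y\|^q$ for $1\le q<\gamma$.
\item[(b)] If $\|Y\|\le Ky$ with $K\ge1$, then $E[\Phi(Y/b)]\le K^2\nu(b/y)$ for all $b>0$.
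\item[(c)] If $Y,Y'$ are centered with norms at most $K\ge1$, then $|\Psi_x(Y)-\Psi_x(Y')|\le6K^2\|Y-Y'\|$ for all $x>0$.
\end{itemize}
\end{lemma}

\begin{proof}
The norm properties and the first two bounds in (a) follow from the convexity of $\Phi$. The third follows from $E[\Phi(Y)]\le\nu(1/\|Y\|)$ and Lemma \ref{lem:rv} (a). Part (b) holds because $\Phi(Ky)\le K^2\Phi(y)$.

For (c), we may assume that $\eta:=\|Y-Y'\|>0$. Put $D:=\max(|Y|,|Y'|,|Y-Y'|/\eta)/x$. The derivative of $e(y):=1-e^{\ii y}+\ii y$ is bounded in modulus by $\min(|y|,2)$. Hence
\[ |e(Y/x)-e(Y'/x)|\le\eta D\min(D,2)\le2\eta\,\Phi(D), \]
and $E[\Phi(D)]\le3K^2\nu(x)$ by (b).
\end{proof}

In particular, constants have finite norm, since $E[R^i]>0$. Also $|\bar\varphi|\le Cv$, and $\cL\mu$ is finite for $\vartheta_1\le\Re z\le\vartheta_2$. We use the number $\vartheta>\alpha$ and the measures $G_c$ of Lemma \ref{lem:green}. The next lemma expresses the deviation from the drift as a martingale series.

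\begin{lemma}\label{lem:dec}
Let $c\in(\vartheta_1,\alpha)$ not be the real part of a root. Put
\[ p_{(c)}:=\sum_{\Re\lambda>c}p_\lambda,\qquad g_c:=m-p_{(c)},\qquad\chi_c:=\varphi+\xi*g_c-g_c. \]
Then $\chi^i_c(s)\in\cY^i$, and
\begin{equation}\label{eq:gc}
|g_c(s)|+\|\chi^i_c(s)\|\le Ce^{cs}\quad\text{for all }s\in\G,
\end{equation}
where $C$ depends on $\varphi$ only through the constant in (A1). Suppose that $\sum_uE[\Phi(\chi_{c,u}(t-S(u))/x)]<\infty$ for some $t$ and $x>0$. Then $\sum_{|u|=n}p_{(c)}^{\tau(u)}(t-S(u))$ converges a.s. and in $L^1$ to a limit $H_c(t)$, and
\begin{equation}\label{eq:dec}
Z_t-H_c(t)=g_c^{i_0}(t)+\sum_u\chi_{c,u}(t-S(u)).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:green}, $g_c=G_c*\bar\varphi$. Hence $|g_c(s)|\le Ce^{cs}$ and $g_c=\bar\varphi+\mu*g_c$. It follows that $\chi_c$ is the centered version of $\varphi+\xi*g_c$. Since $|(\xi*g_c)^i(s)|\le Ce^{cs}R^i$, we obtain \eqref{eq:gc}.

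We also have $m=\bar\varphi+\mu*m$, so $\mu*p_{(c)}=p_{(c)}$. Thus $M_n:=\sum_{|u|=n}p_{(c)}^{\tau(u)}(t-S(u))$ is a martingale. Summing the definition of $\chi_c$ over the first $n$ generations gives the telescoping identity
\begin{multline*}
\sum_{|u|<n}\chi_{c,u}(t-S(u))\\=\sum_{|u|<n}\varphi_u(t-S(u))+\sum_{|u|=n}m^{\tau(u)}(t-S(u))-M_n-g_c^{i_0}(t).
\end{multline*}
Both $E|\varphi^i(s)|$ and $|m(s)|$ are at most $Ce^{\vartheta s}$, and $\cL\mu(\vartheta)^n\to0$ geometrically. So the first sum on the right converges in $L^1$ to $Z_t$, and the second to $0$. The left side converges in $L^1$ by Theorem \ref{thm:phi}. Therefore the martingale $M_n$ converges in $L^1$, hence a.s., and \eqref{eq:dec} holds.
\end{proof}

\begin{lemma}\label{lem:lln}
The limit $W$ exists a.s. and in $L^1$. There are $C,\varepsilon>0$ such that, for every $n\in\Z$ and every Borel $f:\G\to\mathbb C^d$ which vanishes outside $[n,n+1)$,
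\[ E\left|\sum_ue^{-\alpha S(u)}f^{\tau(u)}(S(u))-\frac W\beta\int l^{\top}f(s)\,ds\right|\le C\min(1,e^{-\varepsilon n})\sup|f|. \]
\end{lemma}

\begin{proof}
We may take $f$ real with $\sup|f|\le1$. Choose $q\in(1,\gamma)$ with $q\alpha<\vartheta$. Then choose $c\in(\alpha/q,\alpha)$ such that $\alpha$ is the only root with real part at least $c$. Apply Lemma \ref{lem:dec} at $t=n$ to the deterministic characteristic $\varphi(s)=e^{\alpha s}f(n-s)$. Here
\[ p_{(c)}(s)=\beta^{-1}e^{\alpha s}\,r\int l^{\top}f(y)\,dy. \]
Since $\alpha<qc<\vartheta$, Lemma \ref{lem:norm} (a) and \eqref{eq:gc} give
\[ \sum_uE\bigl[\Phi\bigl(e^{-cn}\chi_{c,u}(n-S(u))\bigr)\bigr]\le C\sum_j\cL U(qc)^{i_0j}<\infty, \]
uniformly in $n$ and $f$. Taking $\int l^{\top}f\ne0$, we see that $W$ exists. By \eqref{eq:dec} and Theorem \ref{thm:phi}, $E|Z_n-H_c(n)|\le Ce^{cn}$. Dividing by $e^{\alpha n}$ gives the bound $Ce^{-(\alpha-c)n}$. For $n\le0$ we use instead $|U([n,n+1))|\le Ce^{\vartheta n}\le Ce^{\alpha n}$ and $E[W]<\infty$.
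\end{proof}

Call $\rho:\G\to(0,\infty)$ \emph{regular} if $\rho(s')\le C\rho(s)$ whenever $|s-s'|\le1$. Lemma \ref{lem:lln} shows that $E[\sum_ue^{-\alpha S(u)}1_{[n,n+1)}(S(u))]$ is bounded in $n$. Summing over $n$, we get for regular $\rho$ and $M\in\Z\cup\{\infty\}$
\begin{equation}\label{eq:mean}
E\Bigl[\sum_{u:\,S(u)<M}e^{-\alpha S(u)}\rho(t-S(u))\Bigr]\le C\int_{s>t-M}\rho(s)\,ds.
\end{equation}
In the same way, if $\rho$ is also integrable, $F$ is Borel with $|F|\le C\rho$, and $M\ge0$ is an integer, then
\begin{multline}\label{eq:lln}
E\left|\sum_ue^{-\alpha S(u)}F^{\tau(u)}(t-S(u))-\frac W\beta\int l^{\top}F(s)\,ds\right|\\
\le C\int_{s>t-M}\rho(s)\,ds+Ce^{-\varepsilon M}\int_\G\rho(s)\,ds.
\end{multline}

We next bound $\chi$. Fix $\delta>0$ such that $\vartheta_1<\alpha_*-\delta$, $\alpha_*+\delta<\alpha$, and no root satisfies $0<|\Re\lambda-\alpha_*|\le\delta$. Let $\M$ be $\emptyset$, $[0,\infty)$ and $(-\infty,0]$ in cases (i), (ii) and (iii) respectively. Put
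\[ w(s):=\begin{cases}w_k(s)&(s\in\M),\\ e^{\alpha_*s-\delta|s|}&(s\notin\M).\end{cases} \]
Note that $w(0)=1$ and that $\log w$ is Lipschitz.

\begin{lemma}\label{lem:env}
We have $|g(s)|+\|\chi^i(s)\|\le Cw(s)$ for all $s$. In cases (ii) and (iii), $\|\chi^i(s)/w(s)-Y^i(s)\|\to0$ as $|s|\to\infty$ in $\M$.
\end{lemma}

\begin{proof}
Write $g_\pm$ and $\chi_\pm$ for $g_c$ and $\chi_c$ with $c=\alpha_*\pm\delta$. Then
\[ g_+-g_-=p_*,\qquad\chi_+-\chi_-=(\xi-\mu)*p_*. \]
We have $\chi=\chi_+=\chi_-$ in case (i), $\chi=\chi_+$ in case (ii), and $\chi=\chi_-$ in case (iii), and likewise for $g$. So \eqref{eq:gc} gives the bound outside $\M$.

On $\M$, write $\chi=\chi_-+(\xi-\mu)*p_*$ in case (ii), and $\chi=\chi_+-(\xi-\mu)*p_*$ in case (iii). The first term has norm at most $Ce^{\alpha_*s-\delta|s|}$. In the second, expand the powers of $s-x$ in $p_*(s-x)$ and use $|x|^je^{-\alpha_*x}\le C(e^{-\vartheta_1x}+e^{-\vartheta_2x})$. Its $i$th component is then $|s|^{k-1}e^{\alpha_*s}Y^i(s)$, up to an error of norm at most $C(1+|s|)^{k-2}e^{\alpha_*s}$. The bound for $g$ on $\M$ follows from the same decomposition.
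\end{proof}

Lemma \ref{lem:rv} (b), with a small enough $\varepsilon$, gives
\begin{equation}\label{eq:side}
e^{-\alpha s}\nu(b/w(s))\le C\nu(b)\,e^{-\delta|s|}\qquad(b\ge1,\ s\notin\M).
\end{equation}
On $\M$ we have the identity
\begin{equation}\label{eq:mainline}
e^{-\alpha s}\nu(b/w(s))=b^{-\gamma}(1+|s|)^{\gamma(k-1)}L(b/w(s)).
\end{equation}
By Lemma \ref{lem:rv} (c), the function $s\mapsto e^{-\alpha s}\nu(b/w(s))$ is regular, uniformly in $b>0$.

\begin{proof}[Proof of Theorem \ref{thm:drift}]
We claim that
\begin{equation}\label{eq:finite}
\int_\G e^{-\alpha s}\nu(1/w(s))\,ds<\infty.
\end{equation}
Outside $\M$ this follows from \eqref{eq:side}. On $\M$, in case (ii), use $\nu(x)\le C/x$ and $\alpha_*<\alpha$. In case (iii), use \eqref{eq:mainline} and substitute $x=1/w(s)$ for large $|s|$. Then $\log x\sim\alpha_*|s|$ and $dx/x\sim\alpha_*\,d|s|$, so the claim is the integral condition in (iii). When $\G=\Z$, regularity lets us compare the sum with the integral.

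By Lemma \ref{lem:env}, Lemma \ref{lem:norm} (b) and \eqref{eq:mean}, we get $\sum_uE[\Phi(\chi_u(t-S(u)))]<\infty$ for every $t$. Hence Lemma \ref{lem:dec} applies and $H(t)$ exists. The functions $t\mapsto\sum_{|u|=n}p^{\tau(u)}(t-S(u))$ lie in a fixed finite-dimensional space spanned by functions $t^je^{\lambda t}$ with $\lambda\in\Lambda$. Their coefficients are determined by finitely many values, so they converge too. The formula for $Q_\alpha$ follows from the residue at $\alpha$ in Lemma \ref{lem:green}.
\end{proof}

From now on we assume (A3) as well. By \eqref{eq:finite} and Lemma \ref{lem:rv} (c), the left side of \eqref{eq:bt} is finite. As a function of $b_t$ it decreases continuously and strictly from $\infty$ to $0$, so $b_t$ is well defined. For a fixed value of $b_t$ it tends to $\infty$ with $t$. Thus $b_t\to\infty$, as also holds in case (i). Define
\[ \rho_t(s):=e^{\alpha(t-s)}\nu(b_t/w(s)),\qquad F^i_t(s):=e^{\alpha(t-s)}\bigl(1-E[e^{\ii\chi^i(s)/b_t}]\bigr). \]
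By Lemmas \ref{lem:env} and \ref{lem:norm} (c),
\begin{equation}\label{eq:F}
F^i_t(s)=\rho_t(s)\,\Psi_{b_t/w(s)}\bigl(\chi^i(s)/w(s)\bigr),\qquad|F_t|\le C\rho_t.
\end{equation}

\begin{lemma}\label{lem:weights}
As $t\to\infty$, the following hold.
\begin{itemize}
\item[(a)] $\int_\G\rho_t(s)\,ds$ stays bounded.
\item[(b)] $\int_{s>t-M}\rho_t(s)\,ds\to0$ for every fixed $M$.
\item[(c)] $\int_\G l^{\top}F_t(s)\,ds\to\beta A$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i), \eqref{eq:side} gives $\rho_t(s)\le Ce^{-\delta|s|}$, and (a) and (b) follow. Also $F^i_t(s)=e^{-\alpha s}\Psi_{b_t}(\chi^i(s))$, so (c) follows from (A3) and dominated convergence.

Now consider cases (ii) and (iii), where $\int_{I_t}\rho_t=1$. For fixed $s\in\M$, \eqref{eq:mainline} shows that $\rho_t(s)/\rho_t(0)\to(1+|s|)^{\gamma(k-1)}\ge1$. By Fatou's lemma, $\rho_t(0)\to0$. With \eqref{eq:side} and regularity, this gives
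\begin{equation}\label{eq:escape}
\int_{(\G\setminus\M)\cup[-M,M]}\rho_t(s)\,ds\to0\quad\text{for every }M.
\end{equation}
We claim also that
\begin{equation}\label{eq:large}
x_t:=\inf_{s\in I_t}b_t/w(s)\to\infty.
\end{equation}
In case (iii) this is clear, since $w$ is bounded on $\M$, and (a) and (b) follow from \eqref{eq:escape}.

In case (ii), $x_t=b_t/w(t)$. Suppose that $x_t\le K$ along a sequence. Since $w(t)/w(t-y)\to e^{\alpha_*y}$ for fixed $y$, Fatou's lemma and \eqref{eq:bt} yield
\[ 1\ge\int_0^\infty e^{\alpha y}\nu(Ke^{\alpha_*y})\,dy=K^{-\gamma}\int_0^\infty L(Ke^{\alpha_*y})\,dy=\infty. \]
This contradiction proves \eqref{eq:large}. It follows that $\rho_t(t)=\nu(x_t)\to0$, so by regularity the integral of $\rho_t$ over $(t-M,t]$ tends to $0$. For $y\ge0$, the bound $\nu(x)\le C/x$ gives
\[ \rho_t(t+y)\le Cx_t^{-1}(1+y)^{k-1}e^{-(\alpha-\alpha_*)y}. \]
Hence (b) holds, and (a) follows from (b) and \eqref{eq:escape}.

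It remains to prove (c) in cases (ii) and (iii). The variables $Y^i(s)$ form a bounded subset of a finite-dimensional subspace of $\cY^i$. By (A3) and Lemma \ref{lem:norm} (c), $\Psi_x(Y^i(s))\to\Psi(Y^i(s))$ uniformly in $s$. Put $\psi(s):=\sum_il_i\Psi(Y^i(s))$. Combining Lemma \ref{lem:env}, Lemma \ref{lem:norm} (c), (b) and \eqref{eq:F}--\eqref{eq:large}, we find that
\[ \int_\G l^{\top}F_t(s)\,ds-\int_{I_t}\rho_t(s)\psi(s)\,ds\to0. \]
The function $\psi$ is a continuous function of finitely many characters $e^{(\lambda-\alpha_*)s}$. So it is a uniform limit of trigonometric polynomials. Its averages over intervals of length $n$ therefore converge as $n\to\infty$, uniformly in the position of the interval. The limit is $\beta A$ by definition.

Given $\eta>0$, choose an integer $n$ for which all these averages are within $\eta$ of $\beta A$. By \eqref{eq:mainline}, \eqref{eq:large} and Lemma \ref{lem:rv} (c), there is $M$ such that, for large $t$, $\rho_t$ varies by a factor of at most $1+\eta$ on every subinterval of $I_t\setminus[-M,M]$ of length $n$. Cut this set into such intervals. In case (ii) a piece next to $t$ may be left over. The integrals of $\rho_t$ over this piece and over $[-M,M]$ tend to $0$, by (b) and \eqref{eq:escape}. Thus
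\[ \limsup_{t\to\infty}\Bigl|\int_{I_t}\rho_t(s)\psi(s)\,ds-\beta A\Bigr|\le C\eta, \]
which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $\varphi$ by $\theta\varphi$ leaves $b_t$ unchanged and multiplies $A$ by $\theta^\gamma$. So we may take $\theta=1$. By \eqref{eq:dec},
\[ \frac{Z_t-H(t)}{b_t}=\frac{g^{i_0}(t)}{b_t}+\sum_{n\ge1}D_{t,n},\qquad D_{t,n}:=\frac{\chi_{u_n}(t-S(u_n))}{b_t}. \]
Lemma \ref{lem:weights} (b) and regularity give $\nu(b_t/w(t))=\rho_t(t)\to0$. Hence $b_t/w(t)\to\infty$, and $g(t)/b_t\to0$ by Lemma \ref{lem:env}.

We check the conditions of Theorem \ref{thm:cf} for the series. With $a_{t,n}:=1-E[e^{\ii D_{t,n}}\mid\cF_{n-1}]$ and $q_{t,n}:=e^{-\alpha S(u_n)}\rho_t(t-S(u_n))$, we have
\begin{gather*}
a_{t,n}=e^{-\alpha S(u_n)}F_t^{\tau(u_n)}(t-S(u_n)),\\
|a_{t,n}|+E[\Phi(D_{t,n})\mid\cF_{n-1}]\le Cq_{t,n}.
\end{gather*}
By regularity and Lemma \ref{lem:weights} (a), $\rho_t$ is bounded uniformly for large $t$. Therefore
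\[ \sup_nq_{t,n}\le Ce^{-\alpha M}+\sum_{n:\,S(u_n)<M}q_{t,n}. \]
The last sum tends to $0$ in $L^1$, by \eqref{eq:mean} and Lemma \ref{lem:weights} (b). As $M$ is arbitrary, $\sup_nq_{t,n}\to0$ in probability. This gives condition a).

Next apply \eqref{eq:lln} with $F=F_t$, and let $t\to\infty$ and then $M\to\infty$. By Lemma \ref{lem:weights}, $\sum_na_{t,n}\to AW$ in $L^1$, which is condition b). The same argument with $F=(\rho_t,\dots,\rho_t)$ shows that $P(\sum_n|a_{t,n}|>C_0W+1)\to0$ for some constant $C_0$. This is condition c), and the asserted limit follows.

Finally, $e^{-z}$ is the value at $1$ of the characteristic function of a centered $\gamma$-stable law, possibly degenerate, exactly when $z$ lies in the closed convex cone
\[ \{\sigma(1-\ii\kappa\tan(\pi\gamma/2)):\sigma\ge0,\ |\kappa|\le1\}. \]
Every $\Psi(Y)$ lies in this cone, so $A$ does too. This identifies the law of $\mathcal S$.
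\end{proof}

\section{Branching processes with heavy-tailed offspring numbers}\label{sec:heavy}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
Let $Y$ be the centered version of $\sum_na_n\varphi(s_n)+\int f\,d\xi$, with $f$ as in (A3), and write $\Theta(f):=\int f\,d\Theta$. Then $E[\Theta(f)^2]\le E[f(X_1)^2]<\infty$, and
\[ E\Bigl[\Bigl(\sum_{n=1}^N\{f(X_n)-\Theta(f)\}\Bigr)^2\Bigr]\le E[N]\,E[f(X_1)^2]<\infty. \]
So $Y=N\Theta(f)+Y'$ with $E[Y'^2]<\infty$, and $P(|Y'|>x)=o(\nu(x))$ because $\gamma<2$. Breiman's lemma \cite{Breiman} states that $P(NB>x)/P(N>x)\to E[B^\gamma]$ if $B\ge0$ is independent of $N$ and has a finite moment of order greater than $\gamma$. Hence
\[ P(\pm Y>x)/\nu(x)\to c_\pm:=E\bigl[\max(\pm\Theta(f),0)^\gamma\bigr]. \]
In particular $\|R\|<\infty$. Since $\|\cdot\|$ is dominated by a multiple of the $L^2$ norm, (A1) holds. For a centered variable with these tails, the classical stable limit theorem \cite[XVII.5]{Feller} gives (A3), with
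\[ \Psi(Y)=\Gamma(1-\gamma)\bigl(c_+e^{-\ii\pi\gamma/2}+c_-e^{\ii\pi\gamma/2}\bigr)=\Gamma(1-\gamma)\,E[(-\ii\,\Theta(f))^\gamma]. \]
Taking $f=g(s-\cdot)$ in \eqref{eq:A1} yields the formula for $A$.

We have $\Gamma(1-\gamma)\cos(\pi\gamma/2)>0$ and $\int f\,d\mu=E[N]\,E[\Theta(f)]$. Therefore
\begin{equation}\label{eq:pos}
\Re\Psi(Y)>0\quad\text{whenever}\quad\int f\,d\mu\ne0.
\end{equation}
Suppose that $\Re A=0$ in case (i). Then $\mu*g=0$ a.e. by \eqref{eq:pos}. As $g=\bar\varphi+\mu*g$, we get $g=\bar\varphi$ and $\mu*\bar\varphi=0$ a.e. Since $\cL\mu(\alpha)=1$, the analytic function $\cL\bar\varphi$ vanishes near $\alpha$, and so $\bar\varphi=0$ a.e.

In cases (ii) and (iii), the function $f$ belonging to $Y(s)$ satisfies $\int f\,d\mu=\pm T(s)$, because $\cL\mu(\lambda)=1$ at every root. By \eqref{eq:pos}, the nonnegative almost periodic function $\Re\Psi(Y(s))$ is not identically zero. Its mean is therefore positive, and $\Re A>0$ by \eqref{eq:A2}.
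\end{proof}

\appendix
\section{}

\subsection{Lemmas from calculus}

\begin{lemma}\label{lem:rv}
The function $\nu$ has the following properties.
\begin{itemize}
\item[(a)] If $1\le q<\gamma$, then $\nu(x)\le C_qx^{-q}$ for all $x>0$.
\item[(b)] If $\varepsilon>0$, then $\nu(b/y)\le C_\varepsilon\nu(b)\max(y^{\gamma-\varepsilon},y^{\gamma+\varepsilon})$ for $b\ge1$ and $y>0$.
\item[(c)] If $K\ge1$, then $\nu(x/K)\le C_K\nu(x)$ for all $x>0$. Also $L(yx)/L(x)\to1$ as $x\to\infty$, uniformly for $1/K\le y\le K$.
\end{itemize}
\end{lemma}

\begin{proof}
For arguments of $\nu$ in $[1,\infty)$, these are Potter's bounds and the uniform convergence theorem \cite[Theorems 1.5.6 and 1.2.1]{BGT}. For smaller arguments use $\nu(x)=\nu(1)/x$, and in (b) also $\nu(b)\ge C^{-1}b^{-\gamma-\varepsilon}$.
\end{proof}

The next lemma is a standard form of the renewal expansion.

\begin{lemma}\label{lem:green}
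Assume (A1) and (A2).
\begin{itemize}
\item[(a)] There is $\vartheta\in(\alpha,\vartheta_2)$ such that $\cL\mu(c)$ has Perron root less than $1$ for $\alpha<c\le\vartheta$. The function $(I-\cL\mu(z))^{-1}$ has a simple pole at $\alpha$, with residue $rl^{\top}/\beta$. For each $c>\vartheta_1$, finitely many roots satisfy $\Re\lambda\ge c$.
\item[(b)] Let $c\in(\vartheta_1,\alpha)$ not be the real part of a root. There is a real matrix measure $G_c$ with $\int e^{-cx}|G_c|(dx)<\infty$ and $G_c=I\delta_0+\mu*G_c$ such that, whenever $|f|\le Cv$ and $t\in\G$,
\[ U*f(t)-G_c*f(t)=\sum_{\Re\lambda>c}\Res_{z=\lambda}e^{zt}(I-\cL\mu(z))^{-1}\cL f(z). \]
\end{itemize}
\end{lemma}

\begin{proof}
The eigenvalue $1$ of $\cL\mu(\alpha)$ is simple. It extends to an analytic eigenvalue near $\alpha$, with derivative $-\beta/(l^{\top}r)$ and spectral projection $rl^{\top}/(l^{\top}r)$ at $\alpha$. This gives the first two claims in (a). If $\G=\R$, the Riemann--Lebesgue lemma shows that $\cL\mu(z)\to0$ as $|\operatorname{Im}z|\to\infty$, uniformly in the strip. If $\G=\Z$, then $\cL\mu$ is periodic. In both cases the roots with $\Re\lambda\ge c$ are zeros, in a compact set, of an analytic function which is not identically zero. So there are finitely many.

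For (b) we use Wiener's lemma: an element of the convolution algebra $\mathbb C\delta_0+L^1(\R)$ or $\ell^1(\Z)$ is invertible if its Fourier transform is bounded away from zero. Apply it to $\det(I-\cL\mu)$ on the line $\Re z=c$. Cramer's rule then gives $G_c$, with $\cL G_c=(I-\cL\mu)^{-1}$ on that line. On $\Re z=\vartheta$ the same formula holds for $U$.

Let $f$ be smooth with compact support. By Fourier inversion, $G_c*f(t)$ and $U*f(t)$ are the integrals of
\[ (2\pi\ii)^{-1}e^{zt}(I-\cL\mu(z))^{-1}\cL f(z) \]
along these two lines, taken over one period if $\G=\Z$. The residue theorem gives the formula for such $f$. Hence $U-G_c$ has the density $\sum_{\Re\lambda>c}\Res_{z=\lambda}e^{zt}(I-\cL\mu(z))^{-1}$. Convolving with a general $f$ completes the proof, as all the integrals converge absolutely.
\end{proof}

\subsection{Martingale limit theorems}

The first result is a case of the Topchii--Vatutin inequality \cite{TV}.

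\begin{theorem}\label{thm:phi}
Let $(d_n)$ be martingale differences with $\sum_nE[\Phi(d_n)]<\infty$. Then $\sum_nd_n$ converges a.s. and unconditionally in $L^1$, and
\[ \Phi\Bigl(E\Bigl|\sum_nd_n\Bigr|\Bigr)\le4\sum_nE[\Phi(d_n)]. \]
\end{theorem}

\begin{proof}
Since $\Phi'$ is $2$-Lipschitz and bounded by $2$,
\[ \Phi(x+y)-\Phi(x)-\Phi'(x)y\le\min(y^2,4|y|)\le4\Phi(y). \]
By induction, $E[\Phi(\sum_{n\in J}d_n)]\le4\sum_{n\in J}E[\Phi(d_n)]$ for every finite set $J$. Jensen's inequality gives the bound and the Cauchy criterion in $L^1$. A martingale which converges in $L^1$ also converges a.s.
\end{proof}

The second is a form of the principle of conditioning (see Jakubowski \cite{Jak}).

\begin{theorem}\label{thm:cf}
For each $t$, let $(D_{t,n})_{n\ge1}$ be real, adapted to a fixed filtration $(\cF_n)$, and such that $\sum_nD_{t,n}$ converges a.s. Put $a_{t,n}:=1-E[e^{\ii D_{t,n}}\mid\cF_{n-1}]$. Suppose that, as $t\to\infty$,
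\begin{itemize}
\item[a)] $\sup_n|a_{t,n}|\to0$ and, for each $n$, $D_{t,n}\to0$ in probability;
\item[b)] $\sum_na_{t,n}\to B$ in probability;
\item[c)] $P(\sum_n|a_{t,n}|>B')\to0$ for some finite random variable $B'$.
\end{itemize}
Then $E[V\exp(\ii\sum_nD_{t,n})]\to E[Ve^{-B}]$ for every bounded $V$.
\end{theorem}

\begin{proof}
Fix $M$. Let $\sigma$ be the first $n$ such that $|a_{t,n}|>1/2$ or $\sum_{j\le n}|a_{t,j}|>M$. Since $\{\sigma\le n\}\in\cF_{n-1}$,
\[ N_{t,n}:=\prod_{j\le n,\ j<\sigma}\frac{e^{\ii D_{t,j}}}{1-a_{t,j}} \]
is a martingale in $n$, bounded by $e^{2M}$. By a), $N_{t,n}\to1$ in probability for fixed $n$. If $V'$ is integrable and $\cF_n$-measurable, it follows that
\[ E[V'N_{t,\infty}]=E[V'N_{t,n}]\to E[V']. \]
Conditioning on $\cF_\infty$ and approximating in $L^1$, we get $E[V'N_{t,\infty}]\to E[V']$ for every integrable $V'$.

By a) and c), $P(\sigma<\infty,\ B'\le M)\to0$. On $\{\sigma=\infty\}$,
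\[ \exp\Bigl(\ii\sum_nD_{t,n}\Bigr)=N_{t,\infty}\prod_n(1-a_{t,n}). \]
The product tends to $e^{-B}$ in probability, by a)--c) and the bound $|\log(1-a)+a|\le|a|^2$ for $|a|\le1/2$. Note that $\Re B\ge0$. Taking $V'=Ve^{-B}1_{\{B'\le M\}}$ proves the claim with $V1_{\{B'\le M\}}$ in place of $V$. Now let $M\to\infty$.
\end{proof}

\end{document}
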